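\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,textheight=9in,textwidth=6.7in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\tl}{\tilde}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{A short energy proof of vortex stability\\ in a rotating, stably-stratified layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the rotating, stably-stratified Boussinesq equations in a horizontally infinite, vertically periodic layer. Goh and Wayne showed that the barotropic vortices of this system, of any amplitude, attract nearby algebraically localized solutions at explicit rates. We prove their theorem using energy estimates and one contraction mapping. The main ingredient is a weight, the reciprocal of a Gaussian plus a small algebraic tail, for which the linearization about the Oseen vortex is dissipative. This weight replaces all of the spectral analysis. We also obtain exponential decay of the baroclinic part. Finally, we show by an example that the $H^1$ hypothesis on the baroclinic data, which the original proof uses but the original statement prints as $L^2$, cannot be lowered to $L^2$.
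\end{abstract}

\section{Introduction}

\subsection{Background}
The rotating Boussinesq equations describe a fluid subject to both the Coriolis force and buoyancy. For a stable background stratification and unit viscosity and diffusivity, the velocity $u$ and temperature fluctuation $\theta$ form a vector $v=(u_1,u_2,u_3,\theta)$ which satisfies
\begin{equation}\label{e:B}
\p_t v+u\cdot\nabla v+Jv+(\nabla\Pi,0)=\Delta v,\qquad \dv u=0,\qquad
Jv=(-\Omega u_2,\,\Omega u_1,\,-\Gamma\theta,\,\Gamma u_3).
\end{equation}
Here $\Pi$ is the pressure, $\Omega$ the rotation rate and $\Gamma$ the buoyancy frequency. We take $x=(x_h,x_3)$ in the periodic layer $\mD=\R^2\times(\R/\Z)$.

Among the $x_3$-independent solutions of \eqref{e:B} is a three-parameter family of vortices. Their horizontal velocity is the Oseen vortex, and their vertical velocity and temperature are spreading Gaussians which oscillate at frequency $\Gamma$. This paper concerns the stability of that family.

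\subsection{Overview of earlier work}
The main theorem of Goh and Wayne \cite[Thm.~1]{GoW} states that each of these vortices is asymptotically stable in algebraically weighted spaces, whatever its amplitude and whatever the rotation rate. Rotating layers without temperature had been studied by Roussier-Michon \cite{RM} and by Gallay and Roussier-Michon \cite{GRM}. Vila \cite{V} later treated helical perturbations of the Oseen vortex. In \cite{GRM,V}, as below, the Poincar\'e inequality in $x_3$ damps the three-dimensional part of the flow.

\paragraph{Spectral methods}
The central difficulty is already present in the plane. Gallay and Wayne \cite{GW1,GW2} wrote the vorticity equation in scaling variables and found that, for a Gaussian weight, the large terms in the linearization about the Oseen vortex are skew-symmetric. This structure is lost for algebraic weights. They reach such weights by a compactness argument, which locates the essential spectrum, and an ODE argument, which shows that the remaining eigenfunctions have Gaussian decay; see the survey \cite[\S2.1]{GM}. The proof in \cite{GoW} quotes this result for the vertical vorticity and repeats its steps for the other vertically averaged components. It then constructs two non-autonomous evolution operators with $L^q$--$L^2$ smoothing bounds, one of them with the help of Fourier multiplier theorems for Muckenhoupt weights. We know of no other proof of the theorem.

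\paragraph{Weighted energy methods}
A general way of passing from Gaussian to algebraic weights is the semigroup factorization of Gualdani, Mischler and Mouhot \cite{GMM}. Gaussian weights modified piecewise at large distances are used in energy estimates for vortices by Gallay \cite{G} and by Donati and Gallay \cite{DG}. For Markov processes it is familiar to combine a Lyapunov function with a local Poincar\'e inequality \cite{BBCG}, and to build the Lyapunov function into the norm with a small coefficient \cite{HM}. Our weight is in the spirit of these works, although we have not found it, or Lemma \ref{l:key} below, in the literature.

\subsection{Our results}
We split $v$ into its barotropic part $\bar v=Qv:=\int_0^1v\,dx_3$ and its baroclinic part $\tl v=(1-Q)v$. With $\nabla_h^\perp=(\p_2,-\p_1)$, we set
\[
\bar\omega=\curl\bar u=(\bar\omega_h,\bar\omega_3)=(\nabla_h^\perp\bar u_3,\ \p_1\bar u_2-\p_2\bar u_1),\qquad \bar\Theta=\nabla_h^\perp\bar\theta .
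\]
We normalize $\bar v$ to lie in $L^4(\R^2)$, so that it is recovered from $(\bar\omega,\bar\Theta)$ by the Biot--Savart law. Let $b=(1+|x_h|^2)^{1/2}$. On $\R^2$ or $\mD$, the space $L^2(m)$ has norm $\|f\|_m=\|b^mf\|_{L^2}$, and $H^j(m)$ consists of the functions whose derivatives of order at most $j$ lie in $L^2(m)$. Finally, let
\[
G(\xi)=\frac1{4\pi}\re^{-|\xi|^2/4},\qquad G_t(x_h)=\frac1{1+t}\,G\Big(\frac{x_h}{\sqrt{1+t}}\Big).
\]

\begin{Theorem}\label{t:main}
Fix $\Omega,\Gamma,A,B_1,B_2\in\R$, $m>3$, $\mu\in(0,1/2)$ and $\gamma\in(0,4\pi^2)$. There exist $r,C>0$ with the following property. Suppose that $\dv u_0=0$, that
\[
\int_{\R^2}\bar\omega_{3,0}=A,\qquad\int_{\R^2}\bar u_{3,0}=B_1,\qquad\int_{\R^2}\bar\theta_0=B_2,
\]
and that
\[
d_0:=\|\bar\omega_{3,0}-AG\|_m+\|\bar\omega_{h,0}-B_1\nabla_h^\perp G\|_m+\|\bar\Theta_0-B_2\nabla_h^\perp G\|_m+\|\tl v_0\|_{H^1(m)}<r .
\]
Then \eqref{e:B} has a global solution with data $v_0$ such that $(\bar\omega,\bar\Theta,\tl v)\in C([0,\infty),L^2(m)^5\times H^1(m)^4)$ and, for all $t\ge0$ and $p\in[1,2]$,
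\begin{align}
\|\bar\omega_3(t)-AG_t\|_{L^p(\R^2)}&\le\frac{Cd_0}{(1+t)^{1+\mu-1/p}},\label{e:T1}\\
\|\bar\omega_h(t)-(B_1\cos\Gamma t+B_2\sin\Gamma t)\nabla_h^\perp G_t\|_{L^p(\R^2)}&\le\frac{Cd_0}{(1+t)^{3/2+\mu-1/p}},\label{e:T2}\\
\|\bar\Theta(t)-(B_2\cos\Gamma t-B_1\sin\Gamma t)\nabla_h^\perp G_t\|_{L^p(\R^2)}&\le\frac{Cd_0}{(1+t)^{3/2+\mu-1/p}},\label{e:T3}\\
\|\tl v(t)\|_{H^1(m)}+\sup_{x_3}\|\tl v(\cdot,x_3,t)\|_{L^p(\R^2)}&\le Cd_0\,\re^{-\gamma t}.\label{e:T4}
\end{align}
\end{Theorem}

\begin{Remark}\label{r:compare}\rm
This is \cite[Thm.~1]{GoW}, with the bound $(1+t)^{-5/4+1/p}$ for $\tl v$ improved to \eqref{e:T4}, and with two corrections to the printed statement.

First, the amplitude in \eqref{e:T3} is printed there as $-B_1\cos\Gamma t+B_2\sin\Gamma t$. The amplitude above is that of the exact vortex, and is the one used in \cite[Cor.~1.1 and \S3]{GoW}.

Second, the printed statement measures $\tl v_0$ in $L^2(m)$. Its proof \cite[Thm.~3, Cor.~3.7]{GoW} assumes that $\curl\tl u_0$ is small in $L^2(m)$ and $\tl\theta_0$ is small in $H^1(m)$, which is equivalent to our hypothesis (Remark \ref{r:curl}). The $L^2(m)$ version is false. In Appendix \ref{a:L2} we give data, arbitrarily small in $L^2(m)$, for which every Leray--Hopf solution violates both \eqref{e:T1} and the continuity of $\bar\omega$.
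\end{Remark}

The idea of the proof is to measure planar perturbations by
\[
\int_{\R^2}\frac{w^2}{G+\eps b^{-2m}}\,d\xi .
\]
For each $\eps>0$ this is equivalent to $\|w\|_m^2$. For small $\eps$ it retains the spectral gap and the cancellations of the Gaussian weight, up to errors of size $\sqrt\eps$. One inequality then controls the vorticity, the vertical velocity and the temperature. The baroclinic part is estimated in velocity form with a slowly varying weight, and each nonlinear term is a product of an $L^\infty$ factor and an $L^2$ factor. We use no earlier stability result, only the textbook facts listed in Section \ref{ss:tools}. The second theorem of \cite{GoW}, on large data at high rotation rates, is a separate result which we do not consider.

\paragraph{Outline}
Section \ref{s:prelim} sets up the equations. Section \ref{s:main} proves the weighted inequality and then Theorem \ref{t:main}, using two linear propositions which are proved in Appendix \ref{a:lin}. Appendix \ref{a:L2} contains the example and is not needed for the theorem.

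\section{Preliminaries}\label{s:prelim}

\subsection{Barotropic and baroclinic equations}
Following \cite{GoW}, we remove the buoyancy oscillation by a rotation, which we write in complex form:
\[
z=\re^{\ri\Gamma t}(\bar u_3+\ri\bar\theta).
\]
Let $N=Q(\tl u\cdot\nabla\tl v)$, and let $\mP$ be the Helmholtz projection, acting on the first three components. Applying $Q$ and $1-Q$ to \eqref{e:B}, and taking the curl of the equation for $\bar u_h$, gives
\begin{align}
\p_t\bar\omega_3+\bar u_h\cdot\nabla\bar\omega_3&=\Delta\bar\omega_3-\dv(N_2,-N_1),\label{e:d1}\\
\p_tz+\bar u_h\cdot\nabla z&=\Delta z-\re^{\ri\Gamma t}(N_3+\ri N_4),\label{e:d2}\\
\p_t\tl v+\mP\big[J\tl v+\bar u\cdot\nabla\tl v+\tl u\cdot\nabla\bar v\big]&=\Delta\tl v-\mP(1-Q)(\tl u\cdot\nabla\tl v).\label{e:d3}
\end{align}
The Coriolis term is absent from \eqref{e:d1} because its curl is $\Omega\dv\bar u_h=0$. The horizontal velocity is $\bar u_h=U[\bar\omega_3]$, where
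\[
U[w](x)=\frac1{2\pi}\int_{\R^2}\frac{(y_2-x_2,\ x_1-y_1)}{|x-y|^2}\,w(y)\,dy .
\]
Conversely, a solution of \eqref{e:d1}--\eqref{e:d3} yields a solution of \eqref{e:B}, since a curl-free field on $\R^2$ is a gradient. Note that $\int_{\R^2}N=0$, because $\tl u\cdot\nabla\tl v$ is a divergence.

\subsection{Standard facts}\label{ss:tools}
We use the embeddings $L^2(k)\subset L^p$ for $k>1$ and $1\le p\le2$, $H^1\subset L^4$, and $H^2\subset L^\infty$. The Hardy--Littlewood--Sobolev inequality, H\"older's inequality and Plancherel's theorem give
\begin{equation}\label{e:BS}
\|U[w]\|_{L^4}\le C\|w\|_{L^{4/3}},\qquad \|U[w]\|_{L^\infty}\le C(\|w\|_{L^1}+\|w\|_{L^4}),\qquad\|\nabla U[w]\|_{L^2}=\|w\|_{L^2}.
\end{equation}
We need the Gaussian Poincar\'e inequality \cite[\S4.1]{BGL},
\begin{equation}\label{e:PG}
\int_{\R^2} G\phi^2-\Big(\int_{\R^2} G\phi\Big)^2\le2\int_{\R^2} G|\nabla\phi|^2,
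\end{equation}
and the Poincar\'e inequality in $x_3$: for any weight $\rho=\rho(x_h)$,
\begin{equation}\label{e:P3}
2\pi\|\rho f\|_{L^2(\mD)}\le\|\rho\,\p_3f\|_{L^2(\mD)}\qquad\text{if }Qf=0 .
\end{equation}
We also need Hardy's inequality,
\begin{equation}\label{e:H}
\|\zeta\|_{m-1}\le\|\nabla\zeta\|_m\qquad\text{for }\zeta\in L^4(\R^2).
\end{equation}
To recall its proof, integrate $|\zeta|^2$ against $\dv(x\,b^{2m-2})\ge2b^{2m-2}$ by parts over a large disc. The boundary term tends to zero, by Cauchy--Schwarz in $\zeta(x)=-\int_1^\infty x\cdot\nabla\zeta(\lambda x)\,d\lambda$. In particular, the integrals $B_1,B_2$ in Theorem \ref{t:main} converge.

\paragraph{Linear parabolic equations}
Let $k\geq 0$, $j\in\{0,1\}$ and $T<\infty$. Let $\mathcal B(t):H^1(k)\to L^2(k)$ be bounded and continuous in $t$, and write $H^{-1}(k)=L^2(k)+\dv L^2(k)$. Then the problem
\begin{equation}\label{e:heat}
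\p_ty=\Delta y+\mathcal B(t)y+R,\qquad y(0)\in H^j(k),\quad R\in L^2(0,T;H^{j-1}(k)),
\end{equation}
has a unique solution in $C([0,T],H^j(k))\cap L^2(0,T;H^{j+1}(k))$. For $k=0$ and $\mathcal B=0$ this is the $L^2$ theory of the heat equation \cite{LM}. The term $\mathcal B$ is added by iteration on short intervals, and multiplication by $b^k$ reduces the general case to $k=0$.

Suppose that $\sigma(x,t)$ is a smooth weight comparable to $b^{2k}$ on $[0,T]$, with $|\p_t\sigma|+|\nabla\sigma|\le C\sigma$. Then $\sigma^{1/2}y\in L^2H^1$ has its time derivative in $L^2H^{-1}$, so $\frac{d}{dt}\int\sigma|y|^2$ may be computed by integrating by parts. Written in the variables $(x,t)$, all the weighted energy identities below are of this type.

\section{Existence and asymptotics in algebraically weighted spaces}\label{s:main}

\subsection{Dynamics on the barotropic subspace}
Let $B=B_1+\ri B_2$. The field
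\[
U^G(\xi):=U[G](\xi)=\frac{1-\re^{-|\xi|^2/4}}{2\pi|\xi|^2}(-\xi_2,\xi_1)
\]
is tangent to circles, and $G_t$ is a radial solution of the heat equation. Hence $(\bar\omega_3,z,\tl v)=(AG_t,BG_t,0)$ solves \eqref{e:d1}--\eqref{e:d3}. This is the vortex, and we denote it by $v^*=(u^*,\theta^*)$. With $s=1+t$, it satisfies
\begin{equation}\label{e:vstar}
\|u^*(t)\|_{L^\infty}+\|\nabla v^*(t)\|_{L^\infty}\le Cs^{-1/2}.
\end{equation}

\paragraph{Scaling variables}
As in \cite{GW1}, let $\xi=x_h/\sqrt s$ and $\tau=\log s$. We write
\begin{equation}\label{e:scale}
\bar\omega_3=AG_t+s^{-1}w(\xi,\tau),\qquad z=BG_t+s^{-1}\zeta(\xi,\tau).
\end{equation}
In these variables the heat equation becomes $\p_\tau w=\cL w$, where
\[
\cL w=\dv\big(\nabla w+\tfrac12\xi w\big),\qquad \cL G=0,\qquad\p_j\cL=(\cL+\tfrac12)\p_j .
\]

\paragraph{A Gaussian weight with an algebraic tail}
For $k>2$ and $0<\eps\le1$, set
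\[
K=b(\xi)^{-2k},\qquad M=G+\eps K,\qquad\langle f,g\rangle_M=\int_{\R^2}\frac{fg}{M},\qquad \|f\|_M^2=\langle f,f\rangle_M .
\]
For fixed $\eps$, the function $M$ is comparable to $K$, and $|\nabla M|\le CM$. So $\|w\|_M$ is equivalent to $\|w\|_k$, and if $w=M\phi$ then $\int M(\phi^2+|\nabla\phi|^2)$ is equivalent to $\|w\|_{H^1(k)}^2$.

Differentiation gives $\cL K=(1-k+O(b^{-2}))K$. As $G$ is bounded below on compact sets, it follows that
\begin{equation}\label{e:lyap}
\cL K\le-\ell K+C_\ell\,G\qquad\text{for each }\ell<k-1 .
\end{equation}
Since $\cL(M\phi)=\dv\big(M\nabla\phi+\phi(\nabla M+\frac12\xi M)\big)$, two integrations by parts give
\begin{equation}\label{e:id}
\int\phi\,\cL(M\phi)=-\int M|\nabla\phi|^2+\frac12\int\phi^2\,\cL M .
\end{equation}
This is a form of the relative entropy identity of \cite{MMP}, and it holds equally with $K$ in place of $M$. The right side is continuous in $w=M\phi\in H^1(k)$, and defines $\langle\cL w,w\rangle_M$ for such $w$.

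\begin{Lemma}\label{l:key}
Let $k>2$, $\mu\in(0,1/2)$ and $A\in\R$. There exist $\eps,c>0$ such that, for $a\in\{0,A\}$ and all real $w\in H^1(k)$ with $\int w=0$,
\begin{equation}\label{e:key}
\big\langle\cL w-AU^G\cdot\nabla w-a\,U[w]\cdot\nabla G,\ w\big\rangle_M\le-\mu\|w\|_M^2-c\|w\|_{H^1(k)}^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Write $w=M\phi$, $E=\int M\phi^2=\|w\|_M^2$ and $D=\int M|\nabla\phi|^2$. In this proof, $C$ depends only on $k$.

\emph{Diffusion.} We have $\cL M=\eps\cL K$. So \eqref{e:id}, and \eqref{e:lyap} with $\ell=1$, give
\begin{equation}\label{e:k1}
\langle\cL w,w\rangle_M\le-\Big(D+\frac\eps2\int K\phi^2\Big)+C\eps E .
\end{equation}
Since $\int w=0$, we have $(\int G\phi)^2=(\eps\int K\phi)^2\le\eps\|K\|_{L^1}E$. Then \eqref{e:PG} gives $D\ge\frac12\int G\phi^2-C\eps E$, that is,
\begin{equation}\label{e:k2}
D+\frac\eps2\int K\phi^2\ge\Big(\frac12-C\eps\Big)E .
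\end{equation}

\emph{Advection.} As $M$ is radial, $\dv(U^G/M)=0$. Hence $\langle U^G\cdot\nabla w,w\rangle_M=0$.

\emph{The nonlocal term.} We use the classical identity
\[
\int w\,\xi\cdot U[w]=\frac1{2\pi}\iint\frac{\xi_1\eta_2-\xi_2\eta_1}{|\xi-\eta|^2}\,w(\xi)w(\eta)\,d\xi\,d\eta=0,
\]
which also underlies the Gaussian skew-symmetry in \cite{GW2}. The double integral converges absolutely because $bw\in L^{4/3}$, and it vanishes by antisymmetry. Since $\nabla G=-\frac12\xi G$ and $G\phi=w-\eps K\phi$, we obtain
\[
\langle U[w]\cdot\nabla G,w\rangle_M=-\frac12\int G\phi\;\xi\cdot U[w]=\frac\eps2\int K\phi\;\xi\cdot U[w].
\]
By \eqref{e:BS} and H\"older's inequality, $\|U[w]\|_{L^4}\le C\|M^{1/2}\|_{L^4}E^{1/2}\le CE^{1/2}$. Therefore
\begin{equation}\label{e:k3}
|\langle U[w]\cdot\nabla G,w\rangle_M|\le\sqrt\eps\,\Big(\eps\int K\phi^2\Big)^{1/2}\|\xi K^{1/2}\|_{L^4}\|U[w]\|_{L^4}\le C\sqrt\eps\,E .
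\end{equation}

Let $\delta=\frac12-\mu$. Apply \eqref{e:k2} to the fraction $1-\delta$ of the bracket in \eqref{e:k1}, and bound the remaining fraction below by $\delta D$. Together with \eqref{e:k3}, this shows that the left side of \eqref{e:key} is at most
\[
-\delta D-\Big(\mu+\frac\delta2-C(1+|A|)\sqrt\eps\Big)E .
\]
Now choose $\eps$ so that $C(1+|A|)\sqrt\eps\le\delta/4$.
\end{proof}

\subsection{Full dynamics}

\paragraph{Residual equations}
The barotropic residual $v^R=\bar v-v^*$ has components
\begin{equation}\label{e:vR}
u_h^R=s^{-1/2}U[w](\xi,\tau),\qquad u_3^R+\ri\theta^R=s^{-1}\re^{-\ri\Gamma t}\zeta(\xi,\tau).
\end{equation}
Inserting \eqref{e:scale} into \eqref{e:d1}--\eqref{e:d3}, we find
\begin{align}
\p_\tau w&=\cL w-AU^G\cdot\nabla w-A\,U[w]\cdot\nabla G+\dv F,\label{e:r1}\\
\p_\tau\zeta&=\cL\zeta-AU^G\cdot\nabla\zeta-B\,U[w]\cdot\nabla G+f,\label{e:r2}\\
\p_t\tl v&=\Delta\tl v-\mP\big[J\tl v+u^*\cdot\nabla\tl v+\tl u\cdot\nabla v^*\big]+\mP g .\label{e:r3}
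\end{align}
Note that $\tl v$ is kept in the original variables. The quadratic terms are
\begin{equation}\label{e:nl}
\begin{aligned}
F&=-U[w]\,w-s^{3/2}(N_2,-N_1),\\
f&=-U[w]\cdot\nabla\zeta-s^2\re^{\ri\Gamma t}(N_3+\ri N_4),\\
g&=-u^R\cdot\nabla\tl v-\tl u\cdot\nabla v^R-(1-Q)(\tl u\cdot\nabla\tl v),
\end{aligned}
\end{equation}
with $N$ evaluated at $x_h=\sqrt s\,\xi$. They satisfy $\int f\,d\xi=0$ and $Qg=0$. The initial data are
\[
w_0=\bar\omega_{3,0}-AG,\qquad\zeta_0=\bar u_{3,0}+\ri\bar\theta_0-BG,\qquad\tl v_0 .
\]
By hypothesis, $\int w_0=\int\zeta_0=0$ and $\|w_0\|_m+\|\nabla\zeta_0\|_m+\|\tl v_0\|_{H^1(m)}\le d_0$.

For functions of $(\xi,\tau)$ and of $(x,t)$ respectively, we define the norms
\begin{align*}
\|w\|_{\cE}&=\sup_{\tau\ge0}\re^{\mu\tau}\|w\|_m+\|\re^{\mu\tau}w\|_{L^2(\R_+;H^1(m))},&
\|f\|_Y&=\|\re^{\mu\tau}f\|_{L^2(\R_+;L^2(m))},\\
\|\tl v\|_{\tl\cE}&=\sup_{t\ge0}\re^{\gamma t}\|\tl v\|_{H^1(m)}+\|\re^{\gamma t}\tl v\|_{L^2(\R_+;H^2(m))},&
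\|g\|_{\tl Y}&=\|\re^{\gamma t}g\|_{L^2(\R_+;L^2(m))}.
\end{align*}
Elements of $\cE$ are required to be continuous in time with values in $L^2(m)$. Elements of $\tl\cE$ are required to be continuous with values in $H^1(m)$, and to satisfy $Q\tl v=0$ and $\dv\tl u=0$.

We first regard $F,f,g$ as given, so that \eqref{e:r1}--\eqref{e:r3} is linear. The following two propositions are proved in Appendix \ref{a:lin}.

\begin{Proposition}[Barotropic evolution]\label{p:bt}
Let $F,f\in Y$ with $\int f\,d\xi=0$. Then \eqref{e:r1}--\eqref{e:r2} with data $(w_0,\zeta_0)$ has a unique solution with $w,\nabla\zeta\in\cE$ and $\zeta(\tau)\in L^2(m-1)$, and
\[
\|w\|_\cE+\|\nabla\zeta\|_\cE\le C\big(\|w_0\|_m+\|\nabla\zeta_0\|_m+\|F\|_Y+\|f\|_Y\big).
\]
\end{Proposition}

\begin{Proposition}[Baroclinic evolution]\label{p:bc}
Let $g\in\tl Y$ with $Qg=0$. Then \eqref{e:r3} with data $\tl v_0$ has a unique solution in $\tl\cE$, and
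\[
\|\tl v\|_{\tl\cE}\le C\big(\|\tl v_0\|_{H^1(m)}+\|g\|_{\tl Y}\big).
\]
\end{Proposition}

\paragraph{Fixed point argument}
\begin{proof}[Proof of Theorem \ref{t:main}]
Let $X$ be the space of triples $W=(w,\zeta,\tl v)$ with $\zeta(\tau)\in L^2(m-1)$, normed by
\[
\|W\|_X=\|w\|_\cE+\|\nabla\zeta\|_\cE+\|\tl v\|_{\tl\cE}.
\]
It is complete by \eqref{e:H}. Each term in \eqref{e:nl} is built from a product of two factors which are real-linear in $W$. We bound the factors separately.

By \eqref{e:BS}, \eqref{e:H} and the Sobolev embeddings,
\[
\|U[w]\|_{L^\infty}+\|\zeta\|_{L^\infty}\le C\big(\|w\|_{H^1(m)}+\|\nabla\zeta\|_{H^1(m)}\big),\qquad\|b^m\tl u\|_{L^\infty}\le C\|\tl v\|_{H^2(m)}.
\]
Using \eqref{e:vR} and $dt=s\,d\tau$, we deduce that the first factors satisfy
\begin{equation}\label{e:f1}
\int_0^\infty\|U[w]\|_{L^\infty}^2\,d\tau+\int_0^\infty\Big(\|u^R\|_{L^\infty}^2+\re^{2\gamma t}\|b^m\tl u\|_{L^\infty}^2\Big)dt\le C\|W\|_X^2 .
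\end{equation}
By \eqref{e:vR} and \eqref{e:BS}, the second factors satisfy, at all times,
\begin{equation}\label{e:f2}
\re^{\mu\tau}\big(\|w\|_m+\|\nabla\zeta\|_m\big)+\|\nabla v^R\|_{L^2}+\re^{\gamma t}\|\nabla\tl v\|_m\le C\|W\|_X .
\end{equation}
Multiplying \eqref{e:f1} and \eqref{e:f2} bounds $U[w]w$ and $U[w]\cdot\nabla\zeta$ in $Y$. It also bounds $u^R\cdot\nabla\tl v$, $\tl u\cdot\nabla v^R$ and $\tl u\cdot\nabla\tl v$, and hence $g$ and $N$, in $\tl Y$. Finally, $\|N(\sqrt s\,\cdot)\|_m\le s^{-1/2}\|N\|_m$, so that
\[
\|s^2N(\sqrt s\,\cdot)\|_Y^2\le\int_0^\infty s^{2+2\mu}\|N\|_m^2\,dt\le C\|N\|_{\tl Y}^2 .
\]
Thus $W\mapsto(F,f,g)$ is the diagonal of a bounded bilinear map $X\times X\to Y\times Y\times\tl Y$.

Let $\mathcal T(W)$ be the solution of the linear problem \eqref{e:r1}--\eqref{e:r3} with data $(w_0,\zeta_0,\tl v_0)$ and with $(F,f,g)$ computed from $W$. By Propositions \ref{p:bt} and \ref{p:bc}, there is a constant $C_1$ such that
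\[
\|\mathcal T(W)\|_X\le C_1\big(d_0+\|W\|_X^2\big),\qquad
\|\mathcal T(W)-\mathcal T(W')\|_X\le C_1\big(\|W\|_X+\|W'\|_X\big)\|W-W'\|_X .
\]
If $d_0<r:=1/(8C_1^2)$, then $\mathcal T$ is a contraction of the ball $\|W\|_X\le2C_1d_0$. Its fixed point gives a global solution of \eqref{e:B} with the stated continuity.

It remains to read off the rates. For $p\in[1,2]$, \eqref{e:scale} and the embedding $L^2(m)\subset L^p$ give
\begin{align*}
\|\bar\omega_3-AG_t\|_{L^p}&=s^{-1+1/p}\|w\|_{L^p}\le Cd_0\,s^{-1-\mu+1/p},\\
\|\bar\omega_h+\ri\bar\Theta-\re^{-\ri\Gamma t}B\,\nabla_h^\perp G_t\|_{L^p}&=s^{-3/2+1/p}\|\nabla\zeta\|_{L^p}\le Cd_0\,s^{-3/2-\mu+1/p}.
\end{align*}
The first line is \eqref{e:T1}. The real and imaginary parts of the second are \eqref{e:T2} and \eqref{e:T3}. Estimate \eqref{e:T4} follows from the bound on $\|\tl v\|_{\tl\cE}$, because $|\tl v|\le\int_0^1|\p_3\tl v|\,dx_3$ pointwise.
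\end{proof}

\appendix
\section{Estimates on the linear evolution}\label{a:lin}

\subsection{Barotropic evolution}
\begin{proof}[Proof of Proposition \ref{p:bt}]
In the variables $(x_h,t)$, equation \eqref{e:r1} has the form \eqref{e:heat} with $(j,k)=(0,m)$. Once $w$ is known, \eqref{e:r2} has that form with $(j,k)=(1,m-1)$. So both have unique global solutions. Their right sides have integral zero, and hence $\int w=\int\zeta=0$ for all $\tau$.

\emph{Estimate of $w$.} Lemma \ref{l:key} with $k=m$ and $a=A$ gives
\[
\frac12\frac{d}{d\tau}\|w\|_M^2+\mu\|w\|_M^2+c\|w\|_{H^1(m)}^2\le C\|F\|_m\|w\|_{H^1(m)}\le\frac c2\|w\|_{H^1(m)}^2+C\|F\|_m^2 .
\]
Multiplying by $\re^{2\mu\tau}$ and integrating, we obtain $\|w\|_\cE\le C(\|w_0\|_m+\|F\|_Y)$.

\emph{Estimate of $\zeta$.} The source $f_1=f-B\,U[w]\cdot\nabla G$ satisfies $\|f_1\|_Y\le\|f\|_Y+C\|w\|_\cE$, by \eqref{e:BS}. Apply Lemma \ref{l:key} with $k=m-1>2$ and $a=0$ to the real and imaginary parts of $\zeta$. The same integration, together with \eqref{e:H}, gives
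\begin{equation}\label{e:z0}
\|\re^{\mu\tau}\zeta\|_{L^2(\R_+;H^1(m-1))}\le C\big(\|\nabla\zeta_0\|_m+\|f_1\|_Y\big).
\end{equation}

\emph{Estimate of $\nabla\zeta$.} Since $|U^G|\le C/b$, the right side of \eqref{e:z0} also bounds $f_2=f_1-AU^G\cdot\nabla\zeta$ in $Y$. Each derivative $\eta=\p_i\zeta$ solves
\[
\p_\tau\eta=\cL\eta+\tfrac12\eta+\p_if_2,\qquad\eta(0)\in L^2(m).
\]
In the variables $(x_h,t)$ this is a forced heat equation. By existence in \eqref{e:heat} for $(j,k)=(0,m)$ and uniqueness for $(0,m-1)$, the function $\eta$ is continuous in $L^2(m)$ and locally square integrable in $H^1(m)$.

Treating real and imaginary parts separately, write $\eta=K\phi$ with $K=b^{-2m}$, and let $D=\int K|\nabla\phi|^2$. Use \eqref{e:id} with $K$ in place of $M$, and \eqref{e:lyap} with $\ell=2<m-1$. This gives
\[
\frac12\frac d{d\tau}\|\eta\|_m^2\le-D-\|\eta\|_m^2+C\int G\phi^2+\frac12\|\eta\|_m^2+\|f_2\|_mD^{1/2}.
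\]
Since $\int G\phi^2\le C\|\eta\|_{L^2}^2$ and $\mu<1/2$, there is $c>0$ such that
\[
\frac12\frac d{d\tau}\|\eta\|_m^2+\mu\|\eta\|_m^2+c\|\eta\|_{H^1(m)}^2\le C\|\zeta\|_{H^1(m-1)}^2+\|f_2\|_m^2 .
\]
Multiply by $\re^{2\mu\tau}$, integrate, and use \eqref{e:z0}.
\end{proof}

\subsection{Baroclinic evolution}
In this subsection $\|\cdot\|$ is the norm of $L^2(\mD)$. For $0<\delta\le1$ we use the weight $\rho=b(\delta x_h/m)^m$. It is comparable to $b^m$ and satisfies $|\nabla\rho|\le\delta\rho$.

We first bound the pressure, by Agmon's method \cite{Ag}. If $g\in L^2(m)^4$ and $Qg=0$, then $\mP g=g-(\nabla q,0)$, where $q\in H^1(\mD)$ solves $\Delta q=\dv(g_1,g_2,g_3)$ with $Qq=0$. Testing this equation with $\rho^2q$ gives
\[
\|\rho\nabla q\|^2\le\|\rho g\|\,\|\rho\nabla q\|+2\big(\|\rho g\|+\|\rho\nabla q\|\big)\|\rho q\| .
\]
Since $2\pi\|\rho q\|\le\|\rho\nabla q\|$ by \eqref{e:P3}, and $(\pi+1)/(\pi-1)<2$, we conclude that
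\begin{equation}\label{e:press}
\|\rho\nabla q\|\le2\|\rho g\|,\qquad\|\rho q\|\le\|\rho g\|,\qquad\|\rho\,\mP g\|\le3\|\rho g\| .
\end{equation}
To justify the computation, carry it out with the bounded weight $\min(\rho,n)$, which obeys the same gradient bound, and let $n\to\infty$.

\begin{proof}[Proof of Proposition \ref{p:bc}]
Write $\mP(1-Q)$ in place of $\mP$ in \eqref{e:r3}. By \eqref{e:press} and \eqref{e:vstar}, the equation then has the form \eqref{e:heat} with $(j,k)=(1,m)$, so it has a unique global solution. Both $Q\tl v$ and $\dv\tl u$ solve the heat equation with zero data, and therefore vanish. The bracket in \eqref{e:r3} then has zero vertical mean, so \eqref{e:r3} holds as written.

We pair the equation with $\rho^2\tl v$. For now, $C$ is independent of $\delta$. Let $q$ be the pressure associated with $J\tl v$. As $\tl v\cdot J\tl v=0$ and $\dv\tl u=0$, \eqref{e:press} gives
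\[
\Big|\int\rho^2\,\tl v\cdot\mP J\tl v\Big|=\Big|\int q\,\tl u\cdot\nabla(\rho^2)\Big|\le C\delta\|\rho\tl v\|^2 .
\]
The Laplacian contributes at most $-\|\rho\nabla\tl v\|^2+2\delta\|\rho\nabla\tl v\|\|\rho\tl v\|$. Using \eqref{e:vstar}, \eqref{e:P3} and \eqref{e:press} for the remaining terms, we find
\begin{align*}
\frac12\frac d{dt}\|\rho\tl v\|^2+(1-C\delta)\|\rho\nabla\tl v\|^2&\le3\|\rho\tl v\|\big(\|\rho g\|+Cs^{-1/2}\|\rho\nabla\tl v\|\big)\\
&\le\delta\|\rho\nabla\tl v\|^2+C_\delta\big(s^{-1}\|\rho\tl v\|^2+\|\rho g\|^2\big).
\end{align*}
Fix $\delta$ so that $4\pi^2(1-(C+3)\delta)\ge\gamma$, and then $T$ so that $C_\delta/(1+T)\le4\pi^2\delta$. By \eqref{e:P3},
\[
\frac12\frac d{dt}\|\rho\tl v\|^2+\gamma\|\rho\tl v\|^2+\delta\|\rho\nabla\tl v\|^2\le C_\delta\big(\mathbf 1_{[0,T]}(t)\|\rho\tl v\|^2+\|\rho g\|^2\big).
\]
Gronwall's inequality, applied to $\re^{2\gamma t}\|\rho\tl v\|^2$, now gives $\|\nabla\tl v\|_{\tl Y}\le C(\|\tl v_0\|_m+\|g\|_{\tl Y})$.

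To gain a derivative, set $y=\re^{\gamma t}\rho\tl v$ and $R=\p_ty-\Delta y$. By \eqref{e:r3}, \eqref{e:press} and \eqref{e:P3}, we have $\|R\|\le C\re^{\gamma t}(\|\nabla\tl v\|_m+\|g\|_m)$, which we have just bounded in $L^2(\R_+)$. Pairing with $-\Delta y$ gives
\[
\frac d{dt}\|\nabla y\|^2+\|\Delta y\|^2\le\|R\|^2 .
\]
Since $Qy=0$, the norms $\|\nabla y\|$ and $\|\Delta y\|$ control $\|y\|_{H^1}$ and $\|y\|_{H^2}$. Integrating in time completes the proof.
\end{proof}

\begin{Remark}\label{r:curl}\rm
Let $\tl u\in H^1(\mD)^3$ satisfy $\dv\tl u=0$ and $Q\tl u=0$. Then
\[
\|\nabla(\rho\tl u)\|\le\|\curl(\rho\tl u)\|+\|\dv(\rho\tl u)\|\le\|\rho\curl\tl u\|+2\|\rho\tl u\|,
\]
and the last term is at most $\pi^{-1}\|\nabla(\rho\tl u)\|$ by \eqref{e:P3}. Truncating $\rho$ as above, we see that $\|\tl u\|_{H^1(m)}$ and $\|\curl\tl u\|_m$ are equivalent.
\end{Remark}

\section{Baroclinic data in $L^2(m)$}\label{a:L2}
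Here we justify the second correction in Remark \ref{r:compare}. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(\mD)$. We call a weakly continuous $v:[0,T]\to L^2(\mD)^4$ \emph{admissible} if $\dv u=0$, $\|v(t)\|\le\|v_0\|$, and
\begin{equation}\label{e:weak}
\langle v(t)-v_0,\Phi\rangle=\int_0^t\langle v,\ \Delta\Phi+u\cdot\nabla\Phi+J\Phi\rangle\,dt'
\end{equation}
for all $\Phi\in C_c^\infty(\mD)^4$ with divergence-free velocity part. Every Leray--Hopf solution of \eqref{e:B} is admissible.

\begin{Proposition}
For every $r>0$ there are divergence-free data with $\bar v_0=0$ and $\|\tl v_0\|_m<r$ such that every admissible solution satisfies $\sup_{0<t<T}\|\bar\omega_3(t)\|_{L^2(\R^2)}=\infty$.
\end{Proposition}

\begin{proof}
Take a nonzero smooth function $\Psi$, supported in the unit ball of $\R^3$ and odd in $x_3$. Let $V=(\p_3\Psi,0,-\p_1\Psi,0)$ and $c_0=\int(\p_3\Psi)^2>0$. With $a_j=1/j!$, $\lambda_j=a_j^{-10}$ and $x^j=(1/j,0,0)$, set
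\[
V_j=a_j\lambda_j^{3/2}\,V\big(\lambda_j(x-x^j)\big),\qquad S_j=\sum_{i=j_0}^jV_i,\qquad v_0=\sum_{i\ge j_0}V_i,
\]
extended periodically in $x_3$. Then $Qv_0=0$. For $j_0$ large, $\|v_0\|_m<r$ and the discs $D_j=\{|x_h-x_h^j|<2/\lambda_j\}$ are disjoint.

We first show that $v$ stays near $S_j$ up to time $t_j=a_j^{27}$. We have $\|S_j\|+\|\Delta S_j\|+\|\nabla S_j\|_{L^\infty}\le Ca_j\lambda_j^{5/2}=Ca_j^{-24}$. So the bound $\|v(t)\|\le\|v_0\|$ and \eqref{e:weak} with $\Phi=S_j$ give, for $t\le t_j$,
\begin{equation}\label{e:near}
\|v(t)-S_j\|^2\le\|v_0-S_j\|^2+2\langle v_0-v(t),S_j\rangle\le Ca_{j+1}^2+Ca_j^3=o(a_j^2).
\end{equation}

Next take $\psi\in C_c^\infty(\{|x_h|<2\})$ equal to $x_1x_2$ on the unit disc, and let
\[
\psi_j=\lambda_j^{-2}\psi\big(\lambda_j(x_h-x_h^j)\big),\qquad\Phi_j=(\nabla_h^\perp\psi_j,0,0).
\]
The gradient $\nabla\Phi_j$ is bounded uniformly in $j$ and supported over $D_j$, where $S_j=V_j$. On the support of $V_j$, its only nonzero entries are $\p_1\Phi_{j,1}=1$ and $\p_2\Phi_{j,2}=-1$. Hence \eqref{e:near} gives $\langle v,u\cdot\nabla\Phi_j\rangle=(c_0+o(1))a_j^2$, uniformly for $t\le t_j$. Moreover $J\Phi_j$ is a gradient, and $\langle v,\Phi_j\rangle=\int\bar\omega_3\psi_j$. So \eqref{e:weak} with $\Phi=\Phi_j$ reads
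\[
(c_0+o(1))\,a_j^{29}=\int_{\R^2}\bar\omega_3(t_j)\,\psi_j-\int_0^{t_j}\!\!\int_{\R^2}\bar\omega_3\,\Delta\psi_j .
\]
If $\bar\omega_3$ were bounded in $L^2$, the right side would be $O(\lambda_j^{-3}+t_j\lambda_j^{-1})=O(a_j^{30})$. This is impossible as $j\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag}
{\sc S.~Agmon}, {\em Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem{BBCG}
{\sc D.~Bakry, F.~Barthe, P.~Cattiaux, and A.~Guillin}, {\em A simple proof of the Poincar\'e inequality for a large class of probability measures including the log-concave case}, Electronic Communications in Probability, 13 (2008), pp.~60--66.

\bibitem{BGL}
{\sc D.~Bakry, I.~Gentil, and M.~Ledoux}, {\em Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{DG}
{\sc M.~Donati and T.~Gallay}, {\em Fast relaxation of a viscous vortex in an external flow}, arXiv:2503.20643, 2025.

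\bibitem{G}
{\sc T.~Gallay}, {\em Interaction of vortices in weakly viscous planar flows}, Archive for Rational Mechanics and Analysis, 200 (2011), pp.~445--490.

\bibitem{GM}
{\sc T.~Gallay and Y.~Maekawa}, {\em Existence and stability of viscous vortices}, in Handbook of Mathematical Analysis in Mechanics of Viscous Fluids, Springer; arXiv:1610.08384.

\bibitem{GRM}
{\sc T.~Gallay and V.~Roussier-Michon}, {\em Global existence and long-time asymptotics for rotating fluids in a 3D layer}, Journal of Mathematical Analysis and Applications, 360 (2009), pp.~14--34.

\bibitem{GW1}
{\sc T.~Gallay and C.~E. Wayne}, {\em Invariant manifolds and the long-time asymptotics of the Navier--Stokes and vorticity equations on $\R^2$}, Archive for Rational Mechanics and Analysis, 163 (2002), pp.~209--258.

\bibitem{GW2}
{\sc T.~Gallay and C.~E. Wayne}, {\em Global stability of vortex solutions of the two-dimensional Navier--Stokes equation}, Communications in Mathematical Physics, 255 (2005), pp.~97--129.

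\bibitem{GoW}
{\sc R.~Goh and C.~E. Wayne}, {\em Vortices in stably-stratified rapidly rotating Boussinesq convection}, arXiv:1802.05369, 2018. Statements and numbering refer to the arXiv text.

\bibitem{GMM}
{\sc M.~P. Gualdani, S.~Mischler, and C.~Mouhot}, {\em Factorization for non-symmetric operators and exponential H-theorem}, M\'emoires de la Soci\'et\'e Math\'ematique de France, 153 (2017); arXiv:1006.5523.

\bibitem{HM}
{\sc M.~Hairer and J.~C. Mattingly}, {\em Yet another look at Harris' ergodic theorem for Markov chains}, in Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkh\"auser, 2011, pp.~109--117.

\bibitem{LM}
{\sc J.-L. Lions and E.~Magenes}, {\em Non-homogeneous boundary value problems and applications}, vols.~I and II, Springer, 1972.

\bibitem{MMP}
{\sc P.~Michel, S.~Mischler, and B.~Perthame}, {\em General relative entropy inequality: an illustration on growth models}, Journal de Math\'ematiques Pures et Appliqu\'ees, 84 (2005), pp.~1235--1260.

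\bibitem{RM}
{\sc V.~Roussier-Michon}, {\em Sur la stabilit\'e des ondes sph\'eriques et le mouvement d'un fluide entre deux plaques infinies}, PhD thesis, Universit\'e Paris 11, 2003.

\bibitem{V}
{\sc Q.~Vila}, {\em Stability of three-dimensional Oseen vortices under helical perturbations}, arXiv:2401.15370, 2024.

\end{thebibliography}
\end{document}
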